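# Bernoulli models of optimal size for tail-dependence matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Embrechts, Hofert and Wang proved that the tail-dependence matrices are the matrices $\mathbb E[\mathbf X\mathbf X^\top]/p$, where $\mathbf X$ is a Bernoulli vector whose components have a common mean $p>0$. We determine how large $p$ can be taken and how few values $\mathbf X$ needs, for every dimension $d$ and every entrywise tolerance $\varepsilon\in[0,1/2]$. One can always take $p$ at least of order $\max\{\varepsilon,1/d\}$ and, at the same time, a number of values at most of order
$$\min\{d^2,\ \varepsilon^{-3}\log(1+\varepsilon^2d)\}.$$
Both orders are optimal, and the second remains optimal among all max-linear factor models. We also determine the optimal orders for tail-dependence coefficients of any fixed higher order.

*Keywords:* Tail dependence, Bernoulli random vectors, compatibility, factor models, discrepancy, linearity testing.

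## 1. Introduction

A risk manager who has settled on a matrix of pairwise tail-dependence coefficients still needs a model that produces it. The simplest models are weighted lists of scenarios, each naming the risks that become extreme together. An exact fit can require a long list. For the identity matrix $I_d$, each of the $d$ risks needs a scenario of its own. Since the coefficients are only known up to some error, it is natural to ask:

> *How many scenarios are needed to reproduce $I_d$ up to an error $\varepsilon$ in each entry?*

This is a special case of the *sparse compatibility problem* studied here:

> *How many scenarios, or factors, are needed to reproduce an arbitrary $d\times d$ tail-dependence matrix up to an error $\varepsilon$ in each entry?*

Embrechts, Hofert and Wang [10], Theorem 3.3, showed that $\Lambda$ is a tail-dependence matrix if and only if $\Lambda=\mathbb E[\mathbf X\mathbf X^\top]/p$ for a $\{0,1\}^d$-valued vector $\mathbf X$ with common mean $p>0$. The values of $\mathbf X$ are the scenarios, and $p$ is the quantile level up to which their model has exactly its limiting tail behavior. The theorem controls neither quantity. Fiebig et al. [12] obtained the characterization independently and treated arbitrary index sets. Janßen et al. [14] extended it to coefficients of higher order and proved that the membership problem is NP-complete.

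It is known that one may take $p=1/d$; see Krause et al. [15]. Carathéodory's theorem gives $O(d^2)$ values; see also Caprara et al. [9]. If an error $\varepsilon$ is allowed, spectral sparsification [4] gives $O(d/\varepsilon^2)$ values. Maurey's sampling method, as used by Eskenazis [11], gives $O(p^{-2}\varepsilon^{-2}\log d)$ values for a matrix represented with the constant $p$, which may be as small as $1/d$.

The closest lower bounds concern embeddings of $d$ points into $\ell_1^m$. Ball [3] showed that isometric embeddings can require $m$ of order $d^2$. Lee and Moharrami [16] obtained a lower bound of order $\log d/(\varepsilon^2\log(1/\varepsilon))$ for the star metric, which corresponds to $I_d$. The polynomial lower bounds in [2, 8] concern relative errors and do not apply to entrywise errors.

We solve the sparse compatibility problem up to constant factors in the whole range of $d$ and $\varepsilon$. For tail-dependence coefficients of order at most $k$, the answer is
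$$
\varphi_k(d,\varepsilon)=\min\bigl\{d^k,\ \varepsilon^{-3}\log(1+\varepsilon^{1+2/k}d)\bigr\},\qquad \varphi_k(d,0)=d^k. \tag{1.1}
$$
Matrices are the case $k=2$. Theorem 3.3 shows that $O(\varphi_k)$ values suffice, with $p\ge\max\{\varepsilon/3,1/d\}$, and that both bounds have the optimal order. At $\varepsilon=0$ it contains the characterizations in [10, 14]. For fixed $\varepsilon>0$, the constant $p$ does not deteriorate with $d$, and the size of the model is logarithmic in $d$. Section 2 develops the required results on Bernoulli vectors, and Section 3 proves the main theorem. Section 4 discusses the resulting models for matrices, and Section 5 lists the questions that remain.

Throughout, $d,k\ge2$ are integers, $[d]=\{1,\dots,d\}$, and logarithms are natural. The letters $S$ and $L$ denote nonempty sets of indices, and $\mathbf 1_S$ is the indicator vector of $S$. For a set function $f$ we write $\|f\|_{(k)}=\max_{1\le|L|\le k}|f(L)|$. A matrix is *stochastic* if it is nonnegative and its rows sum to 1. For a signed measure $\mu$ on $\mathbb F_2^r$ we put $\hat\mu(\gamma)=\sum_\omega(-1)^{\langle\gamma,\omega\rangle}\mu(\omega)$.

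## 2. Sparse Bernoulli compatibility

This section shows how to simplify a Bernoulli vector while nearly keeping its normalized moments. It ends with an obstruction that will be used for the lower bound.

### 2.1. Weight vectors

**Definition 2.1 (Weight vector).** A *weight vector* is a family $w=(w_S)_{\varnothing\ne S\subseteq[d]}$ of nonnegative numbers. Its *mass* is $\sum_Sw_S$, and its *size* is the number of nonzero weights. We put
$$\lambda_w(L)=\sum_{S\supseteq L}w_S$$
and call $w$ *balanced* if $\lambda_w(\{i\})=1$ for all $i\in[d]$.

If $\mathbf X$ is a Bernoulli vector with common mean $p>0$, then $w_S=\mathbb P(\mathbf X=\mathbf 1_S)/p$ is balanced, has mass at most $1/p$, and satisfies
$$
\lambda_w(L)=\frac1p\,\mathbb E\prod_{i\in L}X_i. \tag{2.1}
$$
Conversely, a balanced $w$ of mass $1/p$ defines a Bernoulli vector with common mean $p$ through $\mathbb P(\mathbf X=\mathbf 1_S)=pw_S$. Its number of values is the size of $w$. The mass of a balanced vector is at most $\sum_S|S|w_S=d$.

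**Question 1.** *How far can the mass and the size of a balanced $w$ be reduced if $\lambda_w$ may change by $\varepsilon$ in the norm $\|\cdot\|_{(k)}$?*

### 2.2. Reducing the mass

We first merge scenarios at random. The random set in the proof is the exceedance set, at a fixed level, of the max-stable Tawn–Molchanov model used in [12, 14]. The same device is familiar from hashing.

**Proposition 2.1.** *Let $w$ be balanced and $p\in(0,1)$. There is a Bernoulli vector $\mathbf X$ with common mean $p$ such that, for all $L$,*
$$
\lambda_w(L)\le\frac1p\,\mathbb E\prod_{i\in L}X_i\le\lambda_w(L)+p\,(1-\lambda_w(L)).
$$

*Proof.* Write $p=1-e^{-t}$. Retain each set $S$ independently with probability $1-e^{-tw_S}$. Let $Z$ be the union of the retained sets and $\mathbf X$ its indicator vector. Then $\mathbb E X_i=p$.

Fix $L$ and put $\lambda=\lambda_w(L)\in[0,1]$. Some retained set contains $L$ with probability $1-e^{-t\lambda}$, which is at least $p\lambda$ by concavity. This gives the lower bound.

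Now consider only the sets that do not contain $L$. The retained ones cover any given element of $L$ with probability $q=1-e^{-t(1-\lambda)}$. Fix $i\in L$, and inspect the sets containing $i$ in a fixed order until a retained set $S$ is found. Choose $j\in L\setminus S$. The sets inspected earlier were not retained, so the conditional probability that $j$ is covered is at most $q$. Hence these sets cover $L$ with probability at most $q^2$, and
$$
\mathbb P(L\subseteq Z)\le1-e^{-t\lambda}+e^{-t\lambda}q^2=1-2e^{-t}+e^{-t(2-\lambda)}.
$$
The right-hand side is convex in $\lambda$, with values $p^2$ at $0$ and $p$ at $1$. It is therefore at most $p\lambda+p^2(1-\lambda)$. ∎

### 2.3. Reducing the size

We use the partial coloring method of Spencer [19]. Iterating it to sparsify a weighted sum is a known strategy; see, for example, Reis and Rothvoss [18]. The following is the main partial coloring lemma of Lovett and Meka [17], with starting point $0$. Their statement gives $|\xi_i|\ge1-\delta$ for arbitrarily small $\delta>0$, and this version follows by compactness.

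**Lemma 2.2 (Partial coloring).** *Let $v_1,\dots,v_N\in\mathbb R^n$ and $c_1,\dots,c_N\ge0$ satisfy $\sum_je^{-c_j^2/16}\le n/16$. Then there is $\xi\in[-1,1]^n$ such that $|\langle\xi,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$, and $|\xi_i|=1$ for at least $n/2$ indices $i$.*

For $\varepsilon\in(0,1/2]$, put
$$
x=\varepsilon^{1+2/k}d,\qquad \psi=\varepsilon^{-3}\log(1+x),\qquad B=(2^{21}k)^{1/2}. \tag{2.2}
$$
Since $x\ge2\varepsilon^2$, we have $\psi\ge1/\varepsilon\ge2$.

**Lemma 2.3.** *Let $w$ have mass at most $2/\varepsilon$ and size $m\ge\max\{\psi,64\}$, and suppose that $\lambda_w(\{i\})\le2$ for all $i$. Then there is a weight vector $w'$ of the same mass and of size at most $7m/8$ such that*
$$\|\lambda_{w'}-\lambda_w\|_{(k)}\le\delta:=B\varepsilon\sqrt{\psi/m}.$$

*Proof.* We have $\sum_Sw_S\le2/\varepsilon$ and $\sum_S|S|w_S\le2d$. By Markov's inequality, the family $\mathcal I$ of sets with
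$$
0<w_S\le\frac{8}{\varepsilon m},\qquad |S|w_S\le\frac{8d}{m}
$$
has $n\ge m/2$ members. For $|L|\le k$, let $v_L\in\mathbb R^{\mathcal I}$ have entry $w_S$ if $S\supseteq L$ and entry $0$ otherwise. Discard those $L$ with $v_L=0$, and put $\sigma_L=\|v_L\|_2$. Since $\lambda_w(L)\le2$,
$$
\sigma_L^2\le\frac{16}{\varepsilon m}. \tag{2.3}
$$

We next count the $L$ for which $\sigma_L$ is large. Let $\tau>0$. The sets with $w_S\le\tau/4$ contribute at most $\tau/2$ to $\sigma_L^2$. Every other set in $\mathcal I$ has $|S|\le32d/(m\tau)$, and it contains at most $|S|^k$ sets $L$ with $|L|\le k$. Therefore
$$
\#\{L:\sigma_L^2\ge\tau\}\le\frac2\tau\sum_{\substack{S\in\mathcal I\\ w_S>\tau/4}}(|S|w_S)^2|S|^{k-2}\le m\Bigl(\frac{32d}{m}\Bigr)^k\tau^{1-k}. \tag{2.4}
$$

Put $c_L=\delta/\sigma_L$ and $y_L=c_L^2/16$. By (2.3), $y_L\ge B^2\log(1+x)/256\ge2k\log(1+x)$. Using (2.4) with $\tau=\delta^2/(16y)$, we get
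$$
\begin{aligned}
(1+x)^k\sum_Le^{-y_L}&\le\sum_Le^{-y_L/2}=\int_0^\infty\tfrac12e^{-y/2}\,\#\{L:y_L\le y\}\,dy\\
&\le m\Bigl(\frac{32d}{m}\Bigr)^k\Bigl(\frac{32}{\delta^2}\Bigr)^{k-1}(k-1)!
=\frac{32^{2k-1}(k-1)!}{B^{2k-2}}\cdot\frac{d^k}{(\varepsilon^2\psi)^{k-1}}.
\end{aligned}
$$
The first factor on the right is at most $2^{16-11k}\le1/64$. The second equals $\psi\,(x/\log(1+x))^k$, which is at most $\psi(1+x)^k$. Hence $\sum_Le^{-y_L}\le\psi/64\le m/64$.

Add the vector $(w_S)_{S\in\mathcal I}$ with threshold $0$. Since $m/64+1\le m/32\le n/16$, Lemma 2.2 applies and gives a vector $\xi$. Replacing $\xi$ by $-\xi$ if necessary, we may assume that at least $n/4\ge m/8$ of its coordinates equal $-1$. Set $w'_S=(1+\xi_S)w_S$ for $S\in\mathcal I$, and leave the other weights unchanged. ∎

**Theorem 2.4 (Sparse balanced weights).** *Let $w$ be balanced and $\varepsilon\in[0,1/2]$. There is a balanced $\tilde w$ of mass at most $\min\{3/\varepsilon,d\}$ and size at most $C_k\varphi_k(d,\varepsilon)$ such that $\|\lambda_{\tilde w}-\lambda_w\|_{(k)}\le\varepsilon$. The constant $C_k$ depends only on $k$.*

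*Proof.* By Carathéodory's theorem for cones, the support of any weight vector can be reduced to at most $d^k+1$ of its sets without changing the mass or the values $\lambda_w(L)$, $|L|\le k$. This settles $\varepsilon=0$. For $\varepsilon>0$, it remains to achieve mass at most $3/\varepsilon$ and size $O(\psi)$.

Proposition 2.1 with $p=\varepsilon/2$ gives a balanced $w^0$ of mass at most $2/\varepsilon$ such that $\lambda^0=\lambda_{w^0}$ is within $\varepsilon/2$ of $\lambda_w$. Put $M=(128B)^2\psi$ and $\eta=\varepsilon/8$. Starting from $w^0$, apply Lemma 2.3 as long as the size exceeds $M$. The sizes decrease at least by the factor $7/8$, so at every stage the accumulated error is at most
$$
B\varepsilon\sqrt{\psi/M}\,\sum_{j\ge0}(7/8)^{j/2}\le16B\varepsilon\sqrt{\psi/M}=\eta.
$$
In particular, the hypotheses of the lemma persist. We end with a vector $w^1$ of mass at most $2/\varepsilon$ and size at most $M$ such that $\|\lambda_{w^1}-\lambda^0\|_{(k)}\le\eta$.

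We now restore the balance. Let $q=\lceil M/\eta\rceil$ and $w^2_S=\lfloor qw^1_S/(1+\eta)\rfloor/q$. Then $\lambda_{w^2}(\{i\})\le1$ for all $i$, and
$$
\lambda^0(L)-3\eta\le\frac{\lambda^0(L)-\eta}{1+\eta}-\frac Mq\le\lambda_{w^2}(L)\le\lambda^0(L)+\eta,\qquad|L|\le k.
$$
Thus the numbers $n_i=q(1-\lambda_{w^2}(\{i\}))$ are integers in $[0,3\eta q]$. For each $j=1,\dots,\max_in_i$, add the weight $1/q$ to the set $\{i:n_i\ge j\}$. The resulting vector $\tilde w$ is balanced. We have added mass at most $3\eta$ and at most $3\eta q\le4M$ sets. Hence $\tilde w$ has mass at most $3/\varepsilon$ and size at most $5M$, and $\|\lambda_{\tilde w}-\lambda^0\|_{(k)}\le4\eta=\varepsilon/2$. ∎

### 2.4. Distributions without sparse approximations

The next result gives a distribution whose Fourier coefficients cannot be matched by any distribution that is mostly concentrated on few points. The first step is a volume argument in the spirit of Szarek's proof of Kashin's theorem [20]. From now on, $\kappa=10^{-9}$.

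**Proposition 2.5.** *For all integers $t\ge1$ and $s\ge0$ there is a probability measure $\mu$ on $\mathbb F_2^t\times\mathbb F_2^s$ with the following property. If $\nu$ is a probability measure with $\|\hat\nu-\hat\mu\|_\infty\le\kappa2^{-s/2}$, then every set $T$ with $\nu(T)\ge1-\kappa$ has more than $\kappa t2^s$ elements.*

*Proof.* Let $\mathbf e_1,\dots,\mathbf e_t$ be the unit vectors of $\mathbb F_2^t$. Put $\Omega=\{\mathbf e_1,\dots,\mathbf e_t\}\times\mathbb F_2^s$ and $M=t2^s$. Identify signed measures on $\Omega$ with vectors in $\mathbb R^M$, and define an orthogonal map $U$ of $\mathbb R^M$ by
$$
(Uv)(j,\beta)=2^{-s/2}\sum_{\omega'\in\mathbb F_2^s}(-1)^{\langle\beta,\omega'\rangle}v(\mathbf e_j,\omega').
$$

*Step 1: Choice of $\mu$.* Let $\mathcal W$ consist of the subspaces $V_1+U^{-1}V_2$, where $V_1,V_2$ are coordinate subspaces with $\dim V_1+\dim V_2\le M/2$. Then $|\mathcal W|\le4^M$. Put $\rho=4\sqrt\kappa$. For $V\in\mathcal W$, let $P$ be the orthogonal projection onto $V$. If $z\in[0,1]^M$ has Euclidean distance at most $\rho\sqrt M$ from $V$, then $\|Pz\|_2^2+\rho^{-2}\|z-Pz\|_2^2\le2M$. The set of these $z$ therefore has volume at most
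$$
e^{2M}\int_{\mathbb R^M}e^{-\|Pz\|_2^2-\rho^{-2}\|z-Pz\|_2^2}\,dz=e^{2M}\pi^{M/2}\rho^{M-\dim V}\le(e^4\pi\rho)^{M/2}.
$$
Since $16e^4\pi\rho<1$, some $z\in[0,1]^M$ lies in none of these sets. It is nonzero and $\|z\|_1\le M$. The probability measure $\mu=z/\|z\|_1$ on $\Omega$ thus satisfies
$$
\operatorname{dist}(\mu,V)>4\sqrt{\kappa/M}\qquad\text{for all }V\in\mathcal W. \tag{2.5}
$$

*Step 2: Consequences of Fourier closeness.* Let $\nu$ be as in the statement and $\delta=\kappa2^{-s/2}$. Write points as $(\omega,\omega')\in\mathbb F_2^t\times\mathbb F_2^s$, and let $|\omega|$ be the number of nonzero coordinates of $\omega$. For $\theta\in[0,1]$, the function
$$
\theta^{|\omega|}=\prod_{j=1}^t\Bigl(\frac{1+\theta}2+\frac{1-\theta}2(-1)^{\omega_j}\Bigr)
$$
is a convex combination of characters. Its $\nu$-integral is therefore within $\delta$ of its $\mu$-integral, which is $\theta$. Taking $\theta=0$ gives $\nu(\omega=0)\le\delta$. Taking $\theta=1/2$ gives
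$$
\tfrac12-\delta\le\tfrac12+\tfrac12\nu(\omega=0)-\tfrac14\nu(|\omega|\ge2),
$$
so $\nu(|\omega|\ge2)\le6\delta$. Hence $\nu(\Omega^c)\le7\delta$, and $v=\nu|_\Omega-\mu$ satisfies $\|\hat v\|_\infty\le8\delta$. Now
$$
\hat v(\alpha,\beta)=2^{s/2}\sum_{j=1}^t(-1)^{\alpha_j}(Uv)(j,\beta).
$$
For each $\beta$, choose $\alpha$ so that all terms are nonnegative. Summing over $\beta$ gives $\|Uv\|_1\le8\delta2^{s/2}=8\kappa$.

*Step 3: Contradiction.* Suppose that $\nu(T)\ge1-\kappa$ and $|T|\le\kappa M$. Write
$$\mu=\nu|_{\Omega\cap T}+\nu|_{\Omega\setminus T}-v.$$
A vector of $\ell_1$-norm at most $c$ has at most $cM$ entries exceeding $1/M$ in absolute value, and its remaining entries have Euclidean norm at most $\sqrt{c/M}$. Apply this to $\nu|_{\Omega\setminus T}$ with $c=\kappa$ and to $Uv$ with $c=8\kappa$. We find coordinate subspaces with $\dim V_1\le2\kappa M$ and $\dim V_2\le8\kappa M$ such that
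$$\operatorname{dist}(\mu,V_1+U^{-1}V_2)\le(1+\sqrt8)\sqrt{\kappa/M}.$$
This contradicts (2.5). ∎

## 3. Sparse tail-dependence compatibility

### 3.1. Tail-dependence arrays and factor models

As in [10], we work with lower tails.

**Definition 3.1 (Tail-dependence array, $\mathcal T_{d,k}$).** Let $\mathbf Y$ have continuous marginal distribution functions $F_1,\dots,F_d$. Its *tail-dependence array of order $k$* is
$$
\lambda(L)=\lim_{u\downarrow0}\frac1u\,\mathbb P\bigl(F_i(Y_i)\le u\text{ for all }i\in L\bigr),\qquad1\le|L|\le k,
$$
provided that these limits exist. The set of all such arrays is $\mathcal T_{d,k}$.

For $k=2$, the array is the tail-dependence matrix $(\lambda(\{i,j\}))_{i,j}$. The following result is due to [10] for $k=2$ and to [14] for higher orders. We recall the short proof.

**Proposition 3.1.** *An array belongs to $\mathcal T_{d,k}$ if and only if it agrees with $\lambda_w$ on sets of at most $k$ elements, for some balanced $w$.*

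*Proof.* For $u\in(0,1)$, the weights $u^{-1}\mathbb P(\{i:F_i(Y_i)\le u\}=S)$ are balanced. The balanced vectors form a compact set, and any limit point as $u\downarrow0$ represents the array of $\mathbf Y$.

Conversely, let $\mathbf X$ and $p$ correspond to $w$ as in (2.1). Let $U,V$ be uniform on $[0,1]$, with $U,V,\mathbf X$ independent. The model of [10],
$$
Y_i=X_i\,pU+(1-X_i)\bigl(p+(1-p)V\bigr), \tag{3.1}
$$
has uniform margins, and $\mathbb P(Y_i\le u\text{ for all }i\in L)=u\lambda_w(L)$ for $u\le p$. ∎

Our lower bound will hold for a larger class of models.

**Definition 3.2 (Factor model).** A *factor model with $m$ factors* is given by a stochastic $d\times m$ matrix $A=(a_{il})$. Its array is
$$
\lambda_A(L)=\sum_{l=1}^m\min_{i\in L}a_{il}. \tag{3.2}
$$

This is the tail-dependence array of $Y_i=\min_lE_l/a_{il}$, where $E_1,\dots,E_m$ are independent standard exponential variables and division by $0$ gives $\infty$. The reciprocals $1/Y_i$ form the usual max-linear model. The same arrays arise from linear models with nonnegative loadings and independent heavy-tailed factors; see Boulin and Bücher [7].

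A balanced $w$ of size $m$ gives a factor model with the $m$ columns $w_S\mathbf 1_S$ and with $\lambda_A=\lambda_w$. General factor models can be much smaller, since one column can have up to $d$ different level sets.

**Question 2.** *How many factors are needed to approximate every array in $\mathcal T_{d,k}$ within $\varepsilon$?*

### 3.2. Encoding a distribution in a tail-dependence array

We construct an array such that every approximating factor model yields a distribution with prescribed Fourier coefficients, up to a small error. The construction uses the linearity test of Blum, Luby and Rubinfeld [6], with the Fourier analysis of Bellare et al. [5].

**Proposition 3.2.** *Let $r$ be a positive multiple of $2k$, and let $\mu$ be a probability measure on $G=\mathbb F_2^r$. There are $n\le17k^22^{r/k}$, an array $\lambda^\mu\in\mathcal T_{n,k}$ and a distinguished index $*$ with the following property. If $A$ is a stochastic $n\times m$ matrix with $\|\lambda_A-\lambda^\mu\|_{(k)}\le\varepsilon$, then there is a map $g:[m]\to G$ such that $\nu=\sum_la_{*l}\delta_{g(l)}$ satisfies*
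$$
\|\hat\nu-\hat\mu\|_\infty\le D_k\varepsilon,\qquad D_k=2(20k+1)(10k+4^k).
$$

*Proof.* Split the coordinates into $2k$ equal groups, so that $G=G_1\oplus\dots\oplus G_{2k}$. Let $H=G_1\cup\dots\cup G_{2k}$. For $v=(\alpha,\beta)\in H^2$, define
$$F_v(\omega)=(\langle\alpha,\omega\rangle,\langle\beta,\omega\rangle)\in\mathbb F_2^2.$$
The index set is $\{*\}\cup(H^2\times\mathbb F_2^2)$. It has at most $1+16k^22^{r/k}$ elements. For each $\omega\in G$, give the weight $\mu(\omega)$ to the set
$$S_\omega=\{*\}\cup\{(v,F_v(\omega)):v\in H^2\}.$$
Add weights on singletons to obtain a balanced vector, and let $\lambda^\mu$ be its array. Then $\lambda^\mu(L)=\mu(\{\omega:L\subseteq S_\omega\})$ for $2\le|L|\le k$. Let $A$ be as in the statement.

*Step 1: Each factor determines labels.* Equip $\Theta=\{(l,\tau):l\in[m],\ 0<\tau<a_{*l}\}$ with the product $\mathbb Q$ of counting measure and Lebesgue measure. This is a probability measure, under which $l$ has the distribution $(a_{*l})_l$. Put
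$$E_{v,y}=\{(l,\tau)\in\Theta:\tau<a_{(v,y),l}\}.$$
Since $\mathbb Q(E_{v,y})=\lambda_A(\{*,(v,y)\})$, we have
$$
|\mathbb Q(E_{v,y})-\mu(F_v=y)|\le\varepsilon. \tag{3.3}
$$
Moreover, for all $v_1,\dots,v_k$ and $y_1,\dots,y_k$,
$$
\mathbb Q\Bigl(\bigcap_{j=1}^kE_{v_j,y_j}\Bigr)\le\mu(F_{v_j}=y_j\text{ for all }j)+\varepsilon. \tag{3.4}
$$
If all pairs $(v_j,y_j)$ coincide, this follows from (3.3). Otherwise the set $L$ of these pairs has between $2$ and $k$ elements, and the left-hand side is at most $\lambda_A(L)$.

In particular, $\mathbb Q(E_{v,y}\cap E_{v,y'})\le\varepsilon$ for $y\ne y'$. Bonferroni's inequality gives $\mathbb Q(\bigcup_yE_{v,y})\ge1-4\varepsilon-6\varepsilon$. Let $Y_v(l)$ be a value of $y$ that maximizes $a_{(v,y),l}$. On $\bigcup_yE_{v,y}$ we have $(l,\tau)\in E_{v,Y_v(l)}$. Summing (3.4), we obtain, for every $T\subseteq(\mathbb F_2^2)^k$,
$$
\mathbb Q\bigl((Y_{v_1},\dots,Y_{v_k})\in T\bigr)\le\mu\bigl((F_{v_1},\dots,F_{v_k})\in T\bigr)+\eta, \tag{3.5}
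$$
where $\eta=(10k+4^k)\varepsilon$. Applying this to the complement of $T$ shows that the two probabilities differ by at most $\eta$. Repetitions among the $v_j$ are allowed. So any identity that holds between two of the maps $F_v$ holds between the corresponding labels $Y_v$, except with probability at most $\eta$.

*Step 2: The labels are nearly linear.* For $\alpha\in H$, let $f_l(\alpha)$ be the first coordinate of $Y_{(\alpha,0)}(l)$. For $\alpha,\beta\in H$, each coordinate of $Y_{(\alpha,\beta)}(l)$ agrees with the corresponding coordinate of $(f_l(\alpha),f_l(\beta))$, except with probability at most $\eta$. If $\alpha,\beta\in G_j$, the sum of the two coordinates also equals $f_l(\alpha+\beta)$, except with probability at most $\eta$. Hence
$$
\mathbb Q\bigl(f_l(\alpha)+f_l(\beta)\ne f_l(\alpha+\beta)\bigr)\le3\eta,\qquad\alpha,\beta\in G_j. \tag{3.6}
$$

Fix $l$ and $j$, and let $\rho_j(l)$ be the fraction of pairs in $G_j^2$ for which additivity fails. For $g\in G_j$, put $h(g)=|G_j|^{-1}\sum_{\beta\in G_j}(-1)^{f_l(\beta)+\langle\beta,g\rangle}$. Fourier expansion and Parseval's identity give
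$$1-2\rho_j(l)=\sum_gh(g)^3\le\max_gh(g).$$
Thus there is $g_j(l)\in G_j$ such that $f_l(\beta)\ne\langle\beta,g_j(l)\rangle$ for at most a fraction $\rho_j(l)$ of the $\beta\in G_j$. By (3.6), the $\mathbb Q$-expectation of $\rho_j(l)$ is at most $3\eta$. Define $g(l)=\sum_jg_j(l)$.

Fix $\alpha\in G_j$, and let $\beta$ be uniform on $G_j$ and independent of $l$. Each of the three identities
$$
f_l(\alpha)=f_l(\beta)+f_l(\alpha+\beta),\qquad f_l(\beta)=\langle\beta,g(l)\rangle,\qquad f_l(\alpha+\beta)=\langle\alpha+\beta,g(l)\rangle
$$
fails with probability at most $3\eta$. Therefore
$$
\mathbb Q\bigl(f_l(\alpha)\ne\langle\alpha,g(l)\rangle\bigr)\le9\eta\qquad\text{for every }\alpha\in H. \tag{3.7}
$$

*Step 3: Fourier coefficients.* Write $\gamma\in G$ as $\alpha_1+\dots+\alpha_{2k}$ with $\alpha_j\in G_j$, and put $v_j=(\alpha_{2j-1},\alpha_{2j})$. The sum of the $2k$ coordinates of $(F_{v_1},\dots,F_{v_k})(\omega)$ is $\langle\gamma,\omega\rangle$. By Step 2, the same sum for $(Y_{v_1},\dots,Y_{v_k})(l)$ equals $\langle\gamma,g(l)\rangle$, except with probability at most $2k(\eta+9\eta)$. By (3.5), the probabilities of $\{\langle\gamma,\cdot\rangle=1\}$ under $\nu$ and $\mu$ differ by at most $(20k+1)\eta$. Hence $|\hat\nu(\gamma)-\hat\mu(\gamma)|\le D_k\varepsilon$. ∎

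### 3.3. Characterization with models of optimal size

We can now answer Questions 1 and 2. Recall the function $\varphi_k$ from (1.1).

**Theorem 3.3 (Optimal Bernoulli representation).** *For every $k\ge2$ there is a constant $C_k$ such that the following statements hold for all $d\ge2$ and $\varepsilon\in[0,1/2]$.*

*(i) For every $\lambda\in\mathcal T_{d,k}$ there is a Bernoulli vector $\mathbf X$ with common mean $p\ge\max\{\varepsilon/3,1/d\}$ and at most $C_k\varphi_k(d,\varepsilon)$ values such that*
$$
\Bigl|\lambda(L)-\frac1p\,\mathbb E\prod_{i\in L}X_i\Bigr|\le\varepsilon,\qquad1\le|L|\le k. \tag{3.8}
$$

*(ii) There is $\lambda\in\mathcal T_{d,k}$ such that every factor model with $\|\lambda_A-\lambda\|_{(k)}\le\varepsilon$ has at least $\varphi_k(d,\varepsilon)/C_k$ factors. In particular, every Bernoulli vector with common mean $p$ that satisfies (3.8) has at least this many values.*

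*(iii) There is $\lambda\in\mathcal T_{d,k}$ such that every Bernoulli vector with common mean $p$ that satisfies (3.8) has $p\le\varepsilon+1/d$.*

*Proof.* Part (i) follows from Proposition 3.1, Theorem 2.4 and (2.1).

For (iii), take the array of independent components, for which $\lambda(L)=0$ when $|L|\ge2$. Then (3.8) gives
$$(pd)^2\le\mathbb E\Bigl(\sum_iX_i\Bigr)^2\le pd+pd(d-1)\varepsilon,$$
and so $p\le\varepsilon+1/d$.

We turn to (ii). Below, $c$ denotes a positive constant that depends only on $k$ and may change from line to line. Put
$$\varepsilon_0=\kappa/D_k,\qquad b=68k^2,\qquad z=\varepsilon^{2/k}d/b.$$
The quantity $x$ in (2.2) equals $b\varepsilon z$.

*Claim.* Let $0<\varepsilon\le\varepsilon_0$, and let $N,j\ge1$ be integers with
$$
(N-1)\varepsilon\le\kappa,\qquad N4^{j-1}\le z. \tag{3.9}
$$
Then some array in $\mathcal T_{d,k}$ needs at least $cNj\varepsilon^{-2}$ factors to be approximated within $\varepsilon$.

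To prove the claim, let $t=2kj$, and let $s\ge0$ be the largest multiple of $2k$ with $2^{s/2}\le\varepsilon_0/\varepsilon$. Then
$$2^s\ge c\varepsilon^{-2},\qquad D_k\varepsilon\le\kappa2^{-s/2}.$$
Take $\mu$ from Proposition 2.5 and $\lambda^\mu$ from Proposition 3.2, with $r=t+s$. The dimension of $\lambda^\mu$ is at most $17k^24^j\varepsilon^{-2/k}=4^{j-1}d/z$. By (3.9), we can place $N$ copies of its weight vector on disjoint blocks of $[d]$. Give the weight 1 to the singleton of each unused index. The resulting array $\lambda\in\mathcal T_{d,k}$ equals $\lambda^\mu$ within each block and vanishes on sets that meet two blocks.

Let $A$ be a stochastic $d\times m$ matrix with $\|\lambda_A-\lambda\|_{(k)}\le\varepsilon$, and let $*_1,\dots,*_N$ be the distinguished indices of the blocks. Assign each column $l$ to one block $i$ that maximizes $a_{*_il}$. Let $J_i$ be the set of columns assigned to block $i$. Then
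$$
\sum_{l\notin J_i}a_{*_il}\le\sum_{i'\ne i}\sum_{l=1}^m\min\{a_{*_il},a_{*_{i'}l}\}\le(N-1)\varepsilon\le\kappa.
$$
Apply Proposition 3.2 to the rows of block $i$. It gives a map $g$ and a measure $\nu$ with $\|\hat\nu-\hat\mu\|_\infty\le\kappa2^{-s/2}$, and the last display shows that $\nu(g(J_i))\ge1-\kappa$. Proposition 2.5 yields $|J_i|>\kappa t2^s$. The sets $J_i$ are disjoint, so $m>\kappa Nt2^s\ge cNj\varepsilon^{-2}$. This proves the claim.

Four cases now cover all parameters.

*Case 1: $\varepsilon\le\varepsilon_0$, $z\ge1$ and $\varepsilon z\le1$.* Take $j=1$ and $N=\lceil\kappa z\rceil\le z$. Then (3.9) holds, and the number of factors is at least
$$cz\varepsilon^{-2}\ge c\varepsilon^{-3}x\ge c\varepsilon^{-3}\log(1+x).$$

*Case 2: $\varepsilon\le\varepsilon_0$ and $\varepsilon z>1$.* Take $N=\lceil\kappa/\varepsilon\rceil\le1/\varepsilon$, and let $j$ be the largest integer with $4^{j-1}\le\varepsilon z$. Then (3.9) holds. Also $x<b4^j$, so $\log(1+x)\le j\log(1+4b)$. The number of factors is again at least $c\varepsilon^{-3}\log(1+x)$.

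*Case 3: $\varepsilon\le\varepsilon_0$ and $z<1$.* This includes $\varepsilon=0$. Here $\varepsilon<\varepsilon_1:=(b/d)^{k/2}$. If $\varepsilon_1\le\varepsilon_0$, apply the claim at tolerance $\varepsilon_1$ with $N=j=1$. The resulting array needs at least $c\varepsilon_1^{-2}\ge cd^k$ factors, and the same is true at the smaller tolerance $\varepsilon$. If $\varepsilon_1>\varepsilon_0$, then $d$ is bounded in terms of $k$, and the bound $m\ge1$ suffices.

*Case 4: $\varepsilon_0<\varepsilon\le1/2$.* Take the array of independent components. The rows of $A$ lie in the unit ball of $\ell_1^m$, at mutual distances $2-2\lambda_A(\{i,i'\})\ge1$. Comparing volumes gives $d\le3^m$. Since $\varphi_k(d,\varepsilon)\le\varepsilon_0^{-3}\log d$, the proof is complete. ∎

**Remark 3.1.** If the number of values is unrestricted, Proposition 2.1 allows $p=\varepsilon$ in (3.8) for every $\varepsilon>0$. By part (iii), the best constant that works for all of $\mathcal T_{d,k}$ thus lies in $[\varepsilon,\varepsilon+1/d]$. It tends to $\varepsilon$ as $d\to\infty$.

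## 4. Compatible models for tail-dependence matrices

### 4.1. The three regimes

For $k=2$, the constants in Theorem 3.3 are absolute, and evaluating $\varphi_2$ gives the following result.

**Corollary 4.1.** *The smallest number of Bernoulli values that suffices to reproduce every $d\times d$ tail-dependence matrix within $\varepsilon$, and the smallest number of factors that suffices, both have the order*
$$
\begin{cases}
d^2,&0\le\varepsilon\le1/d,\\[2pt]
d/\varepsilon,&1/d\le\varepsilon\le\min\{d^{-1/2},1/2\},\\[2pt]
\varepsilon^{-3}\log(1+\varepsilon^2d),&d^{-1/2}\le\varepsilon\le1/2.
\end{cases}
$$

Inserting the vector from Theorem 3.3(i) into (3.1) gives a copula of this size. Its bivariate margins satisfy $|C_{ij}(u,u)/u-\lambda_{ij}|\le\varepsilon$ for all $0<u\le\max\{\varepsilon/3,1/d\}$. The prescribed tail dependence is therefore visible at a quantile level that does not shrink to zero with the dimension.

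**Remark 4.1.** For Gram matrices of $d$ vectors in a Euclidean unit ball, the optimal dimension at entrywise error $\varepsilon$ has the order $\min\{d,\varepsilon^{-2}\log(2+\varepsilon^2d)\}$. The lower bound is due to Alon and Klartag [1], and the upper bound in the full range to Jain [13]. For $\varepsilon\ge1/d$, tail dependence thus costs an additional factor of order $1/\varepsilon$. The proof of Theorem 3.3(ii) shows where it comes from: up to order $1/\varepsilon$ tail-independent groups of risks must use essentially different factors.

**Remark 4.2.** The total variation distance between rows $i$ and $j$ of a stochastic matrix is $1-\lambda_A(\{i,j\})$. Hence any $d$ probability distributions on a finite set can be replaced by distributions on $O(\varphi_2(d,\varepsilon))$ points, with every pairwise total variation distance changed by at most $\varepsilon$. This order is optimal. Unlike the additive dimension reduction in [11], the statement needs no bound on the integral of the pointwise maximum of the densities.

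### 4.2. The identity matrix

We return to the opening question. The standard construction of a random code shows that $I_d$ is easier than the worst case.

**Proposition 4.2.** *Every factor model with tail-dependence matrix $I_d$ has at least $d$ factors. For $\varepsilon\in(0,1/2]$, there is a Bernoulli model within $\varepsilon$ of $I_d$ with at most $\lceil2/\varepsilon\rceil\lceil12\varepsilon^{-1}\log d\rceil$ values.*

*Proof.* In an exact model, the rows of $A$ have disjoint nonempty supports, which proves the first statement.

For the second, let $q=\lceil2/\varepsilon\rceil$ and $n=\lceil12\varepsilon^{-1}\log d\rceil$. Give each $i\in[d]$ an independent uniform word in $[q]^n$. For each position and each letter, give the weight $1/n$ to the set of indices whose word has that letter at that position, omitting empty sets. These weights are balanced, and $\lambda(\{i,j\})$ is the fraction of positions at which the two words agree. For $i\ne j$ its mean is at most $\varepsilon/2$. By Chernoff's bound, it exceeds $\varepsilon$ with probability at most $e^{-n\varepsilon/6}\le d^{-2}$. A union bound over the pairs completes the proof. ∎

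## 5. Conclusion and discussion

Theorem 3.3 gives the Bernoulli characterization of tail-dependence matrices an optimal quantitative form. It determines the order of the normalizing constant and of the size of the model, for all dimensions, all tolerances up to $1/2$ and every fixed order of coefficients. It also shows that real-valued factor loadings save at most a constant factor over Bernoulli scenarios in the worst case.

Several questions remain. We have not optimized the constants, and those in the lower bound are far too small for numerical use. Our estimates also lose a factor exponential in $k$, so they do not determine the optimal size when $k$ grows with $d$. The arrays in the lower bound rest on a volume argument, and explicit examples would be of interest. Finally, the construction in Section 2 starts from a given Bernoulli representation. It compresses a compatible model, but it does not decide whether a proposed matrix is compatible.
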